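\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\EE{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[]{A short proof of perfect and imperfect bifurcation for the quasi-geostrophic shallow-water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

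\begin{abstract}
We give short proofs of the two main theorems of Dritschel, Hmidi and Renault on rotating vortex patches for the quasi-geostrophic shallow-water equations. The first states that $m$-fold patches bifurcate from the disc for every inverse Rossby length $\EE$, uniformly as $\EE\to0$. The second states that the first crossing of two-fold branches along the Kirchhoff ellipses opens into two disjoint curves when $\EE\neq0$ is small. A single difference quotient shows that the boundary equation is analytic, and a single variation formula linearizes it at both discs and ellipses. The splitting then follows from one Fourier coefficient, computed by hand. It is obtained in a neighbourhood independent of $\EE$, with a gap of exact order $|\EE|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns uniformly rotating solutions of the quasi-geostrophic shallow-water (QGSW) equations
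\begin{equation}\label{qgsw}
\partial_tq+v\cdot\nabla q=0,\qquad v=\nabla^\perp(\Delta-\EE^2)^{-1}q,\qquad (t,x)\in\R_+\times\R^2.
\end{equation}
Here $q$ is the potential vorticity and $|\EE|^{-1}$ is the Rossby deformation length. The case $\EE=0$ is the planar Euler system. A rotating patch, or V-state, is a solution $q(t)={\bf 1}_{e^{i\Omega t}D}$, where $D\subset\C$ is a bounded domain and $\Omega\in\R$.

For the Euler equations, the explicit examples are the disc and Kirchhoff's ellipses. Deem and Zabusky \cite{DZ} found $m$-fold V-states numerically, and Burbea \cite{Bur} obtained them by bifurcation from the disc; see also \cite{HMV,HMW}. Further branches leave the ellipses at the instability thresholds of Love \cite{Love}, as was proved in \cite{CCG,HM}.

Dritschel, Hmidi and Renault \cite{DHR} studied how this diagram changes with $\EE$. They showed that the bifurcation from the disc survives for all $\EE$ \cite[Theorem 5.1]{DHR}, whereas the crossing at the Love point of wavenumber four is destroyed for small $\EE\ne0$ \cite[Theorem 6.5]{DHR}. The bifurcation from the disc was later extended to completely monotone kernels by Hmidi, Xue and Xue \cite{HXX}; see the monograph \cite{Hm} and, for a streamlined account of the Euler case, \cite{Gar}. These proofs rest on H\"older estimates for singular integral operators and their derivatives. For the second theorem we know only the original proof. It computes the whole quadratic part of the reduced equation, partly with Maple, and concludes with a fixed point argument.

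Here both theorems are proved in full, without using any result of these papers. Three observations shorten the work.
\begin{itemize}
\item Apart from an explicit factor $\log|t|$, the kernel is an analytic function of a difference quotient of the boundary, and this quotient lies in a Banach algebra. No singular integral estimate is needed for the nonlinear functional.
\item In terms of the normal displacement, the linearized operator is $\partial_\theta(S-\omega)$ at discs and ellipses alike, with $S$ a convolution and $\omega$ a constant. It is inverted by the Fredholm alternative, with no need for a decay rate of the spectrum or a multiplier theorem.
\item The reduced equation at the ellipse has a nondegenerate saddle whatever the value of its second derivative in the amplitude. That derivative, which is the object of the computer algebra in \cite{DHR}, can be left unknown.
\end{itemize}

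Several ingredients come from earlier work. The variation formula underlies the numerical method of \cite{D95} and \cite[Section 2]{DHR}, and versions of it appear in \cite{BHM,HXX}. Analytic dependence on the boundary is known for layer potentials \cite{LR} and for Euler patches \cite{HMW}. Treating a logarithmic term as an independent parameter is a device from singular perturbation theory \cite{DLM}, and the Fredholm property is used for \eqref{qgsw} in \cite{BGR}. Division by the amplitude is the argument of Crandall and Rabinowitz \cite{CR}. The use of the Morse lemma for crossing curves and their unfolding is classical \cite{Nir,GS,LSW}. Our contribution is to combine these ideas so that the long estimates and computations disappear.

The paper is organized as follows. Section \ref{sec:tools} sets up the boundary equation and linearizes it. Section \ref{sec:disc} treats the disc and Section \ref{sec:ellipse} the ellipses. Section \ref{sec:conc} describes what remains open.

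\section{Tools for the analysis}\label{sec:tools}

This section contains the material common to the two proofs.

\subsection{Notation and function spaces}

Fix $\alpha\in(0,1)$. A function of $w=e^{i\theta}\in\T$ is also regarded as a function of $\theta$, and $z'=\partial_\theta z$ for a curve $z$. Analytic always means real analytic, and we use the implicit function theorem for analytic maps between Banach spaces \cite[Chapter 4]{BT}. For $\Lambda\subset\N^*=\{1,2,\dots\}$, define the spaces of real functions
\[
E_\Lambda=\Big\{\rho\in C^{1+\alpha}(\T):\ \rho=\sum_{n\in\Lambda}\rho_n\cos n\theta\Big\},\qquad
Y_\Lambda=\Big\{g\in C^{\alpha}(\T):\ g=\sum_{n\in\Lambda}g_n\sin n\theta\Big\}.
\]
By Privalov's theorem, conjugation is bounded on H\"older spaces \cite[Chapter III, \S13]{Zyg}. Hence $\rho\mapsto\rho^+=\sum\rho_nw^n$ is bounded from $E_\Lambda$ to $C^{1+\alpha}(\T)$.

\begin{lemma}\label{lem:fred}
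Let $S$ be the convolution with an even real function $k\in L^1(\T)$, and write $S\cos n\theta=\lambda_n\cos n\theta$. If $\omega\in\R\setminus\{0\}$ and $\lambda_n\ne\omega$ for all $n\in\Lambda$, then $\partial_\theta(S-\omega):E_\Lambda\to Y_\Lambda$ is an isomorphism.
\end{lemma}

\begin{proof}
The Fej\'er means of $k$ converge to $k$ in $L^1$. Thus $S$ is a norm limit of finite rank operators on $E_\Lambda$, and is compact. Since $S-\omega$ is injective, it is invertible. Finally, $\partial_\theta:E_\Lambda\to Y_\Lambda$ is an isomorphism.
\end{proof}

\subsection{Modified Bessel functions}

We use standard facts on $I_n$ and $K_n$ from \cite[Chapter III]{Wat}. The Green function of $\EE^2-\Delta$ is $\frac1{2\pi}K_0(|\EE||x|)$, and
\[
K_0(x)=-\Big(\log\frac x2+\gamma\Big)\sum_{k\ge0}\frac{(x/2)^{2k}}{(k!)^2}+\sum_{k\ge1}H_k\frac{(x/2)^{2k}}{(k!)^2},\qquad H_k=1+\frac12+\dots+\frac1k,
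\]
where $\gamma$ is Euler's constant. To remove the singularity in $\EE$, we introduce a parameter $p=(\mu,\nu)\in\R^2$ and the kernel
\begin{equation}\label{kernel}
\cK_p(r)=-\log r+\sum_{k\ge1}\frac{\mu^{k-1}r^{2k}}{4^k(k!)^2}\big(\mu H_k-\mu\log r-\nu\big).
\end{equation}
The physical values are $p_0=0$ and
\[
p_\EE=\Big(\EE^2,\ \EE^2\big(\log(|\EE|/2)+\gamma\big)\Big),\qquad \EE\neq0.
\]
Indeed, $\cK_0(r)=-\log r$, while $\cK_{p_\EE}(r)-K_0(|\EE|r)$ is independent of $r$ for $\EE\neq0$. Note that $\EE\mapsto p_\EE$ is continuous on $\R$. We shall also need the expansion, valid in $L^2(\T)$,
\begin{equation}\label{log}
-\log|1-Qe^{it}|=\sum_{n\ge1}\frac{Q^n}{n}\cos nt,\qquad 0\le Q\le1.
\end{equation}

The next lemma is known (see \cite{BP} for the monotonicity), but it has a short proof.

\begin{lemma}\label{lem:bessel}
For $n\ge1$, the numbers
\[
\lambda_n(\EE)=\frac1{2\pi}\int_0^{2\pi}\cK_{p_\EE}(|1-e^{it}|)\cos nt\,dt
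\]
equal $I_n(|\EE|)K_n(|\EE|)$ if $\EE\ne0$, and $\frac1{2n}$ if $\EE=0$. They are continuous in $\EE$, positive, and strictly decreasing in $n$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{kernel}, and the case $\EE=0$ from \eqref{log}. Let $\EE>0$ and
\[
u_n(r)=I_n\big(\EE\min(r,1)\big)K_n\big(\EE\max(r,1)\big)>0,\qquad r>0.
\]
This function is $O(r^n)$ at zero and decays exponentially at infinity. Bessel's equation and the Wronskian identity $x(I_n'K_n-I_nK_n')=1$ give
\begin{equation}\label{ode}
-(ru_n')'+\Big(\frac{n^2}r+\EE^2r\Big)u_n=\delta_{1}.
\end{equation}
Thus $u_n(r)\cos n\theta$ is the decaying solution of $(\EE^2-\Delta)u=\cos n\theta\,d\sigma$, where $d\sigma$ is arc length on $\T$. Representing it by the Green function and evaluating at the point $1$, we get $\lambda_n=u_n(1)$. Now multiply \eqref{ode} by $u_k$, integrate, and subtract the same identity with $n$ and $k$ exchanged:
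\[
\lambda_k-\lambda_n=(n^2-k^2)\int_0^\infty u_nu_k\,\frac{dr}r>0\qquad\text{for } n>k\geq1.\qedhere
\]
\end{proof}

\subsection{The boundary equation}

Let $\cO\subset C^{1+\alpha}(\T;\C)$ be the open set of injective, positively oriented curves $z$ with nowhere vanishing $z'$. For $z\in\cO$, put
\begin{equation}\label{defG}
S\rho(\theta)=\frac1{2\pi}\int_0^{2\pi}\cK_p\big(|z(\theta)-z(\eta)|\big)\rho(\eta)\,d\eta,\qquad
\cG(p,\Omega,z)=\re\Big\{\overline{z'}\,\big(\Omega z+iSz'\big)\Big\}.
\end{equation}
Adding a constant to the kernel does not change $Sz'$. For $p=p_\EE$, the velocity of the patch enclosed by $z$ equals $Sz'$ on the boundary; see \eqref{grad} below. The patch rotates with angular velocity $\Omega$ exactly when $Sz'-i\Omega z$ is tangent to the boundary, that is, when
\[
G(\EE,\Omega,z)\triangleq\cG(p_\EE,\Omega,z)=0.
\]
This is the functional $G$ of \cite{DHR}, as one sees by writing $z(\theta)=\Phi(w)$ and $z'=iw\,\partial_w\Phi$.

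\subsection{Regularity and linearization of the functional}

\begin{proposition}\label{prop:reg}
The map $\cG:\R^2\times\R\times\cO\to C^\alpha(\T)$ is analytic.
\end{proposition}

\begin{proof}
Let $\cA$ be the Banach algebra of continuous functions $u(t,\theta)$ on $[-\pi,\pi]\times\T$ such that $\sup_t\|u(t,\cdot)\|_{C^\alpha}<\infty$. The maps sending $z$ to $z'(\theta+t)$ and to
\[
\frac{z(\theta+t)-z(\theta)}t=\int_0^1z'(\theta+\sigma t)\,d\sigma
\]
are linear and bounded from $C^{1+\alpha}$ to $\cA$. The squared modulus $M\in\cA$ of this quotient is therefore analytic in $z$, and it has a positive minimum when $z\in\cO$. By \eqref{kernel}, $\cK_p(r)=A(p,r^2)+B(p,r^2)\log r$ with $A$ and $B$ entire. Hence
\[
\cK_p\big(|z(\theta+t)-z(\theta)|\big)=\Big[A(p,t^2M)+\tfrac12B(p,t^2M)\log M\Big]+B(p,t^2M)\log|t|.
\]
Entire functions act analytically on a Banach algebra. The map $M\mapsto\log M$ is analytic too, because $1/M$ and $\log M$ belong to $\cA$ and $\log(M+u)=\log M-\sum_{k\ge1}(-u/M)^k/k$ for small $u$. Consequently
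\[
Sz'=\int_{-\pi}^\pi u_1(t,\cdot)\,dt+\int_{-\pi}^\pi u_2(t,\cdot)\log|t|\,dt,
\]
where $u_1,u_2\in\cA$ depend analytically on $(p,z)$. Both integrals are bounded linear maps from $\cA$ to the algebra $C^\alpha(\T)$, and the claim follows from \eqref{defG}.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $z\in\cO$, $p\in\R^2$ and $\Omega\in\R$.
\begin{enumerate}
\item If $z(-\theta)=\overline{z(\theta)}$ and $z(\theta+\frac{2\pi}m)=e^{2i\pi/m}z(\theta)$, then $\cG(p,\Omega,z)\in Y_{m\N^*}$.
\item If $\Omega z+iSz'=i\omega z'$ for a real constant $\omega$, then $\cG(p,\Omega,z)=0$ and, for all $h\in C^{1+\alpha}(\T;\C)$,
\[
\partial_z\cG(p,\Omega,z)h=\partial_\theta(S-\omega)\rho,\qquad\text{where}\quad\rho=\im\big(\overline h\,z'\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For small $t$, let $D_t$ be the domain enclosed by $z_t=z+th$, and set
\[
U(t,x)=\frac\Omega2|x|^2+\frac1{2\pi}\int_{D_t}\cK_p(|x-y|)\,dy.
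\]
We identify gradients with complex numbers. The divergence theorem and the formula for differentiating an integral over a moving domain give
\begin{equation}\label{grad}
\nabla_xU=\Omega x+\frac i{2\pi}\int_0^{2\pi}\cK_p(|x-z_t|)\,z_t'\,d\eta,\qquad
\partial_tU=\frac1{2\pi}\int_0^{2\pi}\cK_p(|x-z_t|)\im\big(\overline h\,z_t'\big)\,d\eta.
\end{equation}
To justify this, use the smooth kernel $\cK_p(\sqrt{r^2+\delta^2})$ and let $\delta\to0$. The set $\{\eta:|x-z_t(\eta)|<r\}$ has measure $O(r)$ uniformly in $(t,x)$, so all the integrals converge locally uniformly. In particular $U$ is $C^1$ in $(t,x)$.

The function $u(t,\theta)=U(t,z_t(\theta))$ therefore satisfies $\partial_\theta u=\cG(p,\Omega,z_t)$. Under the assumptions of (1), $u(0,\cdot)$ is even and $\frac{2\pi}m$-periodic, which proves (1). Under the assumption of (2), $\cG(p,\Omega,z)=\re(i\omega|z'|^2)=0$ and
\[
\partial_tu(0,\cdot)=S\rho+\re\big(\overline h\,i\omega z'\big)=(S-\omega)\rho.
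\]
By Proposition \ref{prop:reg}, $\partial_t\partial_\theta u$ exists and is continuous. The two derivatives thus commute, and (2) follows.
\end{proof}

\section{Bifurcation of $m$-fold patches from the disc}\label{sec:disc}

We can now prove the first theorem. For $m\geq1$, set $\Omega_m(\EE)=\lambda_1(\EE)-\lambda_m(\EE)$, that is,
\[
\Omega_m(\EE)=I_1(|\EE|)K_1(|\EE|)-I_m(|\EE|)K_m(|\EE|)\quad(\EE\ne0),\qquad\Omega_m(0)=\frac{m-1}{2m}.
\]

\subsection{Main result}

\begin{theorem}\label{thm:disc}
Let $m\ge1$ and $\EE_*\in\R$. There exist $a>0$ and continuous maps $\varphi$ and $\psi$, defined for $|\EE-\EE_*|<a$ and $|s|<a$, with values in $\R$ and $C^{1+\alpha}(\T)$ respectively, such that
\[
G\big(\EE,\varphi(\EE,s),\,w+s\overline w^{\,m-1}+s\psi(\EE,s)\big)=0,\qquad\varphi(\EE,0)=\Omega_m(\EE),\qquad\psi(\EE,0)=0,
\]
and $\psi(\EE,s)=\sum_{n\ge2}a_{nm-1}(\EE,s)\overline w^{\,nm-1}$ with real coefficients. Both maps are analytic functions of $(p_\EE,s)$.
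\end{theorem}

\begin{remark}
Fixing $\EE=\EE_*$ gives a curve of $m$-fold V-states issuing from the unit disc at $\Omega_m(\EE_*)$, and taking $\EE_*=0$ gives the uniformity for vanishing $\EE$. These are the two assertions of \cite[Theorem 5.1]{DHR}. As there, the case $m=1$ only yields translated discs.
\end{remark}

\subsection{Proof of Theorem \ref{thm:disc}}

On the circle $z=w$, the operator $S$ is the convolution with an even real kernel, so $Sz'$ is a real multiple of $z'=iw$. Thus $\cG(p,\Omega,w)=0$ for all $p$ and $\Omega$. For $p=p_\EE$, the eigenvalues of $S$ are the $\lambda_n(\EE)$, and Proposition \ref{prop:lin}(2) applies with $\omega=\lambda_1(\EE)-\Omega$.

Let $\Lambda=\{2m,3m,\dots\}$. For $g\in E_\Lambda$, put
\[
h=\overline w^{\,m-1}+w\,\overline{g^+},\qquad\text{so that}\qquad\im\big(\overline h\,iw\big)=\cos m\theta+g.
\]
By Propositions \ref{prop:reg} and \ref{prop:lin}(1), the map
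\[
\widetilde\cG(p,s,\Omega,g)=s^{-1}\cG(p,\Omega,w+sh)\in Y_{m\N^*}
\]
extends analytically to $s=0$. By Proposition \ref{prop:lin}(2),
\[
\widetilde\cG(p_\EE,0,\Omega,g)=m\big(\Omega_m(\EE)-\Omega\big)\sin m\theta+\partial_\theta\big(S-\lambda_1(\EE)+\Omega\big)g.
\]
This vanishes at $(\Omega,g)=(\Omega_m(\EE),0)$, where its differential in $(\Omega,g)$ is
\[
(\dot\Omega,\dot g)\longmapsto-m\dot\Omega\sin m\theta+\partial_\theta\big(S-\lambda_m(\EE)\big)\dot g.
\]
By Lemmas \ref{lem:fred} and \ref{lem:bessel}, this is an isomorphism from $\R\times E_\Lambda$ onto $Y_{m\N^*}=\R\sin m\theta\oplus Y_\Lambda$. The implicit function theorem therefore solves $\widetilde\cG=0$ for $(\Omega,g)$ as an analytic function of $(p,s)$ near $(p_{\EE_*},0)$. We take $p=p_\EE$, $\varphi=\Omega$ and $\psi=w\,\overline{g^+}$. The values at $s=0$ follow from local uniqueness and the continuity of $\Omega_m$. \qed

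\section{Imperfect bifurcation near the Kirchhoff ellipses}\label{sec:ellipse}

We turn to two-fold patches close to the ellipses $z_Q=w+Q\overline w$, $0<Q<1$. Following \cite{HM,DHR}, we set
\[
X=\Big\{f\in C^{1+\alpha}(\T):\ f=\sum_{n\ge1}f_nw^{2n+1},\ f_n\in\R\Big\},\qquad
F(\EE,Q,f)=G\Big(\EE,\frac{1-Q^2}4,z_Q+f\Big).
\]
The Love point of wavenumber four is $Q_4=\sqrt{\sqrt2-1}$, the positive root of $Q^4+2Q^2=1$.

\subsection{Main result}

\begin{theorem}\label{thm:break}
There exist $\EE_0,r_0,C>0$, with $C\EE_0<r_0$, such that for $0<|\EE|<\EE_0$ and $C|\EE|\le r\le r_0$ the set
\[
\Big\{(Q,f)\in\R\times X:\ F(\EE,Q,f)=0,\ |Q-Q_4|<r,\ \|f\|_{C^{1+\alpha}}<r\Big\}
\]
is the union of two disjoint analytic arcs. The distance between them lies between $|\EE|/C$ and $C|\EE|$.
\end{theorem}

\begin{remark}
The statement of \cite[Theorem 6.5]{DHR} is that the set consists of two disjoint curves for some radius $r=r_\EE$. Here one may take $r=r_0$ for all small $\EE\neq0$.
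\end{remark}

\subsection{Spectral study}

Take $p=0$, $z=z_Q$ and $\Omega=\frac{1-Q^2}4$. We have $z_Q'=i(w-Q\overline w)$ and
\begin{equation}\label{factor}
|z_Q(\theta)-z_Q(\eta)|=|1-e^{i(\theta-\eta)}|\,|1-Qe^{i(\theta+\eta)}|.
\end{equation}
By \eqref{log}, $Sw^n=\frac1{2n}(w^n+Q^n\overline w^{\,n})$ for $n\ge1$. Hence $Sz_Q'=2i\Omega w$ and
\[
\Omega z_Q+iSz_Q'=-\Omega(w-Q\overline w)=i\Omega z_Q'.
\]
Thus Proposition \ref{prop:lin}(2) applies with $\omega=\Omega$. On even functions, $S$ is the convolution with $-\log|1-e^{it}|-\log|1-Qe^{it}|$, and its eigenvalues $\frac{1+Q^n}{2n}$ are strictly decreasing in $n$.

We take as unknown the normal displacement $\rho=\im(\overline f\,z_Q')=\re\big((\overline w-Qw)f\big)$. The map $f\mapsto\rho$ is an isomorphism from $X$ onto $E_{2\N^*}$, whose inverse
\[
T_Q\rho=\frac{w\,\rho^+}{1-Qw^2}
\]
is analytic in $Q$. We are thus led to the analytic map
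\[
\cF(p,Q,\rho)=\cG\Big(p,\frac{1-Q^2}4,z_Q+T_Q\rho\Big)\in Y_{2\N^*},
\]
defined for small $\rho\in E_{2\N^*}$. It satisfies $\cF(0,Q,0)=0$, and $\partial_\rho\cF(0,Q,0)=\partial_\theta(S-\Omega)$ is diagonal:
\begin{equation}\label{diag}
\partial_\rho\cF(0,Q,0)\cos n\theta=d_n(Q)\sin n\theta,\qquad d_n(Q)=\frac{n(1-Q^2)}4-\frac{1+Q^n}2.
\end{equation}
Observe that $d_4(Q_4)=0$ and $d_4'(Q_4)=-2Q_4(1+Q_4^2)<0$.

\subsection{The splitting coefficient}

Let $\Pi g\in\R$ denote the coefficient of $\sin4\theta$ in $g$. The value of $\kappa$ below agrees with the one found in \cite{DHR}.

\begin{lemma}\label{lem:kappa}
For $0<Q<1$ we have
\[
\Pi\,\partial_\nu\cF(0,Q,0)=0,\qquad\Pi\,\partial_\mu\cF(0,Q,0)=\kappa(Q)\triangleq\frac{Q^2(1-Q^2)(3-Q^2)}{48}>0.
\]
\end{lemma}

\begin{proof}
Put $\eta=\theta-t$ in \eqref{defG}. Since $\re\big(i\,\overline{z_Q'(\theta)}\,z_Q'(\theta-t)\big)=(1-Q^2)\sin t$, formula \eqref{factor} shows that the part of $\cF(p,Q,0)$ which depends on $p$ is
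\[
\frac{1-Q^2}{2\pi}\int_0^{2\pi}\cK_p\big(\sqrt{ab}\,\big)\sin t\,dt,
\]
where $a=2-2\cos t$, $b=1+Q^2-2Q\cos u$ and $u=2\theta-t$. At $p=0$, \eqref{kernel} gives
\[
\partial_\nu\cK_p=-\tfrac14ab,\qquad\partial_\mu\cK_p=\tfrac14ab\big(1-\tfrac12\log a\big)-\tfrac14a\cdot\tfrac12b\log b.
\]
As a function of $\theta$, $b$ contains only the frequencies $0$ and $2$. So only the last term contributes to $\Pi$, and it does so through the coefficient of $\cos2u$ in
\[
\tfrac12b\log b=-(1+Q^2-2Q\cos u)\sum_{n\ge1}\frac{Q^n}n\cos nu.
\]
This coefficient is $-\frac12Q^2(1+Q^2)+Q^2+\frac13Q^4=\frac16Q^2(3-Q^2)$. Finally, $a\sin t=2\sin t-\sin2t$ and
\[
\frac1{2\pi}\int_0^{2\pi}(2\sin t-\sin2t)\cos(4\theta-2t)\,dt=-\frac12\sin4\theta.
\]
The product of $1-Q^2$, $-\frac14$, $\frac16Q^2(3-Q^2)$ and $-\frac12$ is $\kappa(Q)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:break}}

{\it Step 1: reduction to a scalar equation.} Let $\Lambda=2\N^*\setminus\{4\}$, and write $\rho=s\cos4\theta+g$ with $g\in E_\Lambda$. At $Q=Q_4$, only the eigenvalue of index $4$ of $S$ equals $\Omega$. By Lemma \ref{lem:fred}, $\partial_\rho\cF(0,Q_4,0)$ is an isomorphism from $E_\Lambda$ onto $Y_\Lambda$. Near $(0,Q_4,0)$, the $Y_\Lambda$-component of the equation $\cF=0$ is therefore equivalent to $g=g(p,Q,s)$, where $g$ is analytic and $g(0,Q,0)=0$. There remains the equation
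\[
\phi(p,Q,s)\triangleq\Pi\,\cF\big(p,Q,s\cos4\theta+g(p,Q,s)\big)=0.
\]
By \eqref{diag}, $\Pi\,\partial_\rho\cF(0,Q,0)$ vanishes on $E_\Lambda$, so the derivatives of $g$ do not enter the first derivatives of $\phi$ at $(0,Q,0)$. With Lemma \ref{lem:kappa}, this gives
\begin{equation}\label{jets}
\phi(0,Q,0)=0,\qquad\partial_s\phi(0,Q,0)=d_4(Q),\qquad\nabla_p\phi(0,Q,0)=(\kappa(Q),0).
\end{equation}
Hence $(Q_4,0)$ is a critical point of $\phi(0,\cdot)$, at which $\partial_Q^2\phi=0$ and $\partial_Q\partial_s\phi=d_4'(Q_4)<0$. It is a nondegenerate saddle, whatever the value of $\partial_s^2\phi$.

\smallskip
{\it Step 2: the scalar equation describes a hyperbola.} This step is the planar Morse lemma with parameters. By the implicit function theorem, the saddle continues to a critical point $x(p)$ of $\phi(p,\cdot)$, analytic in $p$. Put $c(p)=\phi(p,x(p))$ and $\xi=(Q,s)-x(p)$. Taylor's formula gives
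\[
\phi=c(p)+a_{11}\xi_1^2+2a_{12}\xi_1\xi_2+a_{22}\xi_2^2,
\]
with coefficients analytic in $(p,\xi)$, and with $a_{11}=0$ and $a_{12}<0$ at the origin. The function $R=a_{12}-\sqrt{a_{12}^2-a_{11}a_{22}}$ is analytic and nonzero near the origin, and $R+a_{11}a_{22}/R=2a_{12}$. Therefore
\[
\phi=c(p)-y_1y_2,\qquad y_1=\xi_1+\frac{a_{22}}R\,\xi_2,\qquad y_2=-a_{11}\xi_1-R\,\xi_2,
\]
and $(p,y)$ are local analytic coordinates. By \eqref{jets}, $c(0)=0$ and $\nabla c(0)=(\kappa(Q_4),0)$. For $p=p_\EE$, with $\EE\ne0$ small, the equation thus reads
\begin{equation}\label{hyp}
y_1y_2=c,\qquad c=c(p_\EE)=\kappa(Q_4)\,\EE^2+O\big(\EE^4\log^2|\EE|\big)>0.
\end{equation}
Its solutions form the two disjoint curves $y(t)=\pm\sqrt c\,(e^t,e^{-t})$.

\smallskip
{\it Step 3: each curve meets the ball in exactly one arc.} Equip $\R\times X$ with the maximum of the two norms. Let $\Gamma(p,y)=(Q-Q_4,T_Q\rho)$, where $\rho=s\cos4\theta+g(p,Q,s)$, be the point with coordinates $(p,y)$. The map $\Gamma$ is analytic and $\Gamma(0,0)=0$. Moreover $L=\partial_y\Gamma(0,0)$ is injective, because $y$ can be recovered analytically from $p$ and $\Gamma(p,y)$. For $\delta>0$ and $p$ small, $\Gamma(p,\cdot)$ is therefore an analytic embedding of $\{|y|<\delta\}$, bi-Lipschitz uniformly in $p$.

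Let $y(t)$ be either of the two curves, restricted to the open interval $J$ where $|y(t)|<\delta$, and let $\zeta(t)=\Gamma(p_\EE,y(t))$. Since $\ddot y=y$ and $|\dot y|=|y|$,
\[
\zeta=Ly+O\big(|p_\EE|+|y|^2\big),\qquad\ddot\zeta=Ly+O\big(|p_\EE|+|y|^2\big).
\]
Here $\sqrt c\le|y|<\delta$, and $|p_\EE|=o(\sqrt c)$ by \eqref{hyp}. We fix $\delta$ so small that both errors are at most $\frac14\|Ly\|$ for all small $\EE$. Then $\|\ddot\zeta-\zeta\|<\|\zeta\|$ on $J$. For $t\in J$ and small $\tau\ne0$, it follows that
\[
\|\zeta(t+\tau)\|+\|\zeta(t-\tau)\|\ge\big\|(2+\tau^2)\zeta(t)+\tau^2\big(\ddot\zeta(t)-\zeta(t)\big)\big\|-o(\tau^2)>2\|\zeta(t)\|.
\]
So $\|\zeta\|$ has no local maximum on $J$, and every set $\{t\in J:\|\zeta(t)\|<r\}$ is an open interval. Since $\|\zeta(0)\|=O(|\EE|)$, this interval contains $0$ when $r\ge C|\EE|$ and $C$ is large.

By Steps 1 and 2, we can choose $r_0$, independent of small $\EE$, so that every solution with $\|(Q-Q_4,f)\|<r_0$ is of the form $\Gamma(p_\EE,y)$ with $|y|<\delta$ and $y_1y_2=c$. The set in the theorem therefore consists of exactly two arcs. The two halves of the hyperbola are at distance $2\sqrt{2c}$, attained at $t=0$, so the distance between the arcs is comparable to $|\EE|$. It remains to enlarge $C$ if necessary and to take $\EE_0<r_0/C$ small enough. \qed

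\section{Conclusions}\label{sec:conc}

Both theorems reduce to the implicit function theorem once the boundary equation is known to be analytic and is linearized in the normal displacement. Near $Q_4$, the two-fold V-states are described by the normal form $y_1y_2=c(p_\EE)\sim\kappa(Q_4)\EE^2$. For $\EE=0$, this gives back the crossing of the ellipses with the secondary branch of \cite{CCG,HM}.

The numerical results of \cite{DHR} suggest that the crossings at all even Love points split as well. That statement is proved neither there nor here. The computation in Lemma \ref{lem:kappa} shows why it is harder: $a\sin t$ contains no frequency above two, so $\nabla_p\cF(0,Q,0)$ contains no frequency above four. At the wavenumbers $6,8,\dots$, the splitting has to be decided by terms of higher order in $\EE$.

\end{document}
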